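\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}

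\begin{document}

\title[Tropical Lagrangians by truncation]{Tropical Lagrangians in Calabi-Yau hypersurfaces by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mak and Ruddat proved that an admissible tropical curve lifts to a closed embedded Lagrangian in a degenerating pencil of Calabi-Yau threefolds, such as the mirror quintics, and that the Joyce weight of the lift is the tropical multiplicity. We give a short, elementary proof of the whole theorem.

One symplectic isotopy, which switches off superfluous monomials, gives the threefold a Lagrangian torus fibration along the curve and a $T^2$-symmetry at its ends. The solid tori that close up the Lagrangian can then be written down explicitly. No contact topology or pseudoholomorphic curve theory is used.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

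Mirror symmetry predicts many closed Lagrangians in a compact Calabi-Yau threefold, but few constructions are known. Rational homology spheres are of particular interest, because Joyce \cite{Joyce} proposed to count their special Lagrangian representatives with the weight $w(L)=|H_1(L,\ZZ)|$.

When a Lagrangian torus fibration is given, a tropical curve in its base can be lifted to a Lagrangian by assembling standard pieces. This was done in various settings by Matessi \cite{Matessi}, Mikhalkin \cite{Mik19}, Hicks \cite{Hicks} and Sheridan and Smith \cite{SS}, and Chiu, Li and Lin \cite{CLL} obtained special Lagrangian lifts in $T^*T^n$. Mak and Ruddat \cite{MR} constructed lifts in compact Calabi-Yau hypersurfaces, where no such fibration is given. This paper simplifies the proof of their main theorem.

The setting is theirs. Let $\PP_\Delta$ be a projective toric $4$-orbifold with at worst isolated Gorenstein singularities, and let $\pi:\PP_\Delta\to\Delta$ be its moment map. Let $M_t=\{s_0=ts\}$ be a pencil of anticanonical hypersurfaces whose member $M_0$ is the toric boundary. The discriminant $\Disc$ is the zero set of $s$ on the singular locus of $M_0$, and $\shA=\pi(\Disc)$. The complement $\partial\Delta\setminus\shA$ is an integral affine manifold, and $(\partial\Delta,\shA)$ is assumed to be simple \cite{Gross,GS}. A tropical curve $\gamma\subset\partial\Delta$ ends on $\shA$, and it is \emph{admissible} if $\shA$ is an embedded curve near each end. It determines a closed $3$-manifold, its \emph{Lagrangian lift}. These notions are recalled in Section~\ref{s:tropical}. Write $W_\epsilon(\gamma)$ for the $\epsilon$-neighborhood of $\gamma$ in $\Delta$.

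\begin{theorem}[{\cite[Theorem 1.1]{MR}}]\label{t:main}
Let $\gamma$ be an admissible tropical curve and let $\epsilon>0$. There is $\delta>0$ such that every $M_t$ with $0<|t|<\delta$ contains a closed embedded Lagrangian $L$ that is diffeomorphic to a Lagrangian lift of $\gamma$ and satisfies $\pi(L)\subset W_\epsilon(\gamma)$. If $\mult(\gamma)$ is defined, then $w(L)=\mult(\gamma)$.
\end{theorem}

\begin{remark}
As in \cite{MR}, the curve may have cycles and may pass through faces of $\Delta$ of any dimension, including orbifold vertices, and $t$ is complex. We make no claim about non-admissible curves.
\end{remark}

\begin{proof}[Sketch of proof of Theorem \ref{t:main}]
We multiply the monomials of $s$ by cut-off functions. For small $t$ this changes $M_t$ by a symplectic isotopy, provided that we keep the dominant monomial over each point of the two-skeleton outside $\shA$, and every monomial that does not vanish over a point of $\shA$ (Proposition~\ref{p:truncation}).

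Along $\gamma$ we therefore need to keep at most one monomial. The new hypersurface has local $T^3$-symmetries there, whose moment maps form a Lagrangian torus fibration (Proposition~\ref{p:fibration}). At an end of $\gamma$ we keep two monomials. A $T^2$-symmetry survives, and the solid torus we need is swept out by the $T^2$-orbits over an arc (Proposition~\ref{p:cap}).
\end{proof}

\subsubsection*{Relation to earlier work}
The only other proof we know is the original one. It leaves $s$ unchanged near $\Disc$, so the solid tori have to be found in a region with no symmetry. To find them, \cite[Section 6]{MR} straightens the discriminant and fibers a neighborhood of it over an annulus. It then identifies the fibers by the Eliashberg-McDuff theorem on fillings of $S^3$, produces Lagrangian disks from a theorem of Chantraine, and removes the monodromy by Gromov's theorem on symplectomorphisms of $\RR^4$. Our main observation is that $s$ may be changed near $\Disc$ as well, which makes all of these steps unnecessary. Working with monomials also replaces the stratum-by-stratum normal forms and changes of chart in \cite[Section 5]{MR}, and it needs no separate orbifold construction.

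Several ingredients are not new. Cutting off monomials goes back to Zharkov \cite{Zharkov}, who used it to build topological torus fibrations on Calabi-Yau hypersurfaces, and to Mikhalkin's tropical localization \cite{Mik04}. Abouzaid \cite[Section 4]{Abouzaid} gave a symplectic version in $(\CC^*)^n$ using Donaldson's criterion. Our Proposition~\ref{p:truncation} extends the deformation result \cite[Lemma 4.1]{MR}, and away from $\Disc$ its estimate is theirs. The meridian disk of our solid torus is modeled on the disk in \cite[Section 6.1]{MR}. Lemma~\ref{l:pants} and Proposition~\ref{p:weight} are known, and we include their short proofs.

\subsubsection*{Structure of the paper}
Section~\ref{s:tropical} fixes the setting and treats the topology of the lift. Section~\ref{s:setup} proves that truncation is a symplectic isotopy. Sections~\ref{s:away} and~\ref{s:near} describe the truncated hypersurface away from the discriminant and near it. The proof of Theorem~\ref{t:main} is completed in Section~\ref{ss:conclusion}.

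\section{From tropical curves to three-manifolds}\label{s:tropical}

\subsection{The pencil in symplectic coordinates}
Write $\Delta=\{p\in\RR^4\mid \ell_F(p)\ge0 \text{ for all facets } F\}$, where $\ell_F$ is affine and its linear part is the primitive inward normal $n_F$. We give $\PP_\Delta$ its canonical K\"ahler structure \cite{Guillemin,Abreu}. Over $\Int\Delta$ there are action-angle coordinates $(p,q)$ with $\omega=\sum dp_j\wedge dq_j$. In these coordinates the suitably normalized characters are
\begin{equation}\label{eq:chi}
\chi^m=e^{i\langle m,q\rangle}\prod_F\ell_F(p)^{\langle m,n_F\rangle/2},\qquad m\in\ZZ^4 .
\end{equation}
For $m\ne0$, the derivative in the direction $m$ satisfies
\begin{equation}\label{eq:monotone}
\partial_m\log|\chi^m|=\frac12\sum_{F:\,\langle m,n_F\rangle\neq0}\frac{\langle m,n_F\rangle^2}{\ell_F}>0 .
\end{equation}
This holds on $\Int\Delta$ and on the relative interior of any face to which $m$ is tangent.

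The polytope $\Delta$ has the reflexive Minkowski summand
\[
\nabla=\{m\mid\langle m,n_F\rangle\ge-1\text{ for all }F\}.
\]
A proper face $\tau$ of $\Delta$ determines the face $\bar\tau$ of $\nabla$ on which $\langle m,n_F\rangle=-1$ for all $F\supset\tau$. If $\tau$ is a vertex, so is $\bar\tau$. The anticanonical sections have the basis $s_m=\chi^ms_0$, $m\in\nabla\cap\ZZ^4$. Over $\Int\tau$, the section $s_m$ has no zero if $m\in\bar\tau$ and vanishes identically otherwise. Let $\Delta^{[2]}$ be the union of the two-faces of $\Delta$. Then
\[
s=\sum_m c_ms_m,\qquad M_t=\{s_0=ts\},\qquad \Disc=s^{-1}(0)\cap\pi^{-1}(\Delta^{[2]}).
\]
We use the following parts of the setting of \cite{MR}.
\begin{enumerate}[label=(H\arabic*)]
\item $\PP_\Delta$ is Gorenstein, and smooth away from the torus fixed points.
\item $\shA$ contains no vertex of $\Delta$, that is, $c_m\neq0$ for every vertex $m$ of $\nabla$.
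\item For every two-face $\tau$, the face $\bar\tau$ is a simplex whose only lattice points are its vertices.
\end{enumerate}
Condition (H3) is part of simplicity, see Remark~\ref{r:simple}. For the mirror quintics one has $\nabla=\conv\{e_1,\dots,e_4,-\sum e_j\}$.

Let $U_m$ be the set of $x\in\Delta^{[2]}$ over which the $m$th term \emph{dominates}, meaning that $|c_ms_m|>\sum_{k\ne m}|c_ks_k|$ on $\pi^{-1}(x)$. The sets $U_m$ are disjoint and open in $\Delta^{[2]}$. The next lemma is the familiar description of the amoeba of a line, cf.\ \cite{FPT}.

\begin{lemma}\label{l:dominant}
$\Delta^{[2]}\setminus\shA=\bigcup_mU_m$.
\end{lemma}

\begin{proof}
By (H3), at most three terms of $s$ are non-zero over $x\in\Delta^{[2]}$, and their exponents are affinely independent. On the torus $\pi^{-1}(x)$ their ratios have constant moduli, while their relative phases take all values independently. So $s$ has a zero there exactly when no term dominates.
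\end{proof}

\subsection{The affine manifold and the ends of a tropical curve}
The interior of each facet is an integral affine chart of $\partial\Delta\setminus\shA$. Near a point of $U_m$, the chart is the projection to $\RR^4/\RR m$. The two kinds of chart are compatible because $\langle m,n_F\rangle=-1$ for the facets through such a point. A vertex $x$ of $\Delta$ lies in $U_{\bar x}$, and the dominant exponent is locally constant on $\Delta^{[2]}\setminus\shA$. Hence this is the structure of \cite[Section 2.2]{MR}, whose chart around $x$ is the projection along $\bar x$. Let $\Lambda$ be the local system of integral tangent vectors.

Let $\tau=F_1\cap F_2$ be a two-face and put $n_j=n_{F_j}$. Consider a loop $\nu$ that passes from $F_1$ to $F_2$ in the chart of $m$ and returns in the chart of $m'$. The first passage sends $\eta\in n_1^\perp$ to $\eta+\langle\eta,n_2\rangle m\in n_2^\perp$, and the second is similar. So the monodromy is
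\begin{equation}\label{eq:monodromy}
T_\nu(\eta)=\eta-\langle\eta,n_2\rangle(m'-m).
\end{equation}
By (H1), $n_2$ is a primitive covector on the lattice $n_1^\perp\cap\ZZ^4$.

\begin{remark}\label{r:simple}
For loops through two vertices of $\tau$, the computation of \eqref{eq:monodromy} uses only the vertex charts and not (H3). It shows that $\bar\tau$ is the monodromy polytope of $\tau$, up to sign and translation. Simplicity \cite[Definition 1.60]{GS} requires this polytope to be an elementary simplex, which is (H3).
\end{remark}

\begin{definition}[{\cite[Definition 2.2]{MR}}]\label{d:curve}
A \emph{tropical curve} is a finite graph $\gamma$ embedded in $\partial\Delta$ with the following properties.
\begin{enumerate}
\item Its vertices are trivalent or univalent. The univalent ones, called \emph{ends}, are exactly the points of $\gamma\cap\shA$.
\item Each edge $e$ is straight, with a primitive integral direction $\xi_e$.
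\item At a trivalent vertex, the outgoing directions sum to zero and span a saturated rank two sublattice of $\Lambda$.
\item At an end, $\xi_e$ generates the image of $T_\nu-\id$, where $\nu$ is a small simple loop around $\shA$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:end}
An end $v$ of an admissible curve $\gamma$ lies in the interior of a two-face $\tau_v$ for which $\bar\tau_v$ is a segment. Its endpoints $m_v,m'_v$ can be ordered so that, with $\xi_v=m'_v-m_v$, the curve near $v$ is $\{v+r\xi_v\mid r\le0\}$, and the points with $r<0$ lie in $U_{m_v}$. The kernel of $T_\nu-\id$ is the tangent lattice of $\tau_v$.
\end{lemma}

\begin{proof}
Let $\tau=F_1\cap F_2$ be a two-face containing $v$. The zero set of $s$ on the toric surface $\pi^{-1}(\tau)$ is a curve, and by (H2) it meets the toric boundary of that surface in finitely many points. So $v$ is in the closure of $\shA\cap\Int\tau$. If $v$ lay on an edge of $\Delta$, the three two-faces through that edge would give three branches of $\shA$ at $v$, contrary to admissibility. Hence $v\in\Int\tau$.

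Suppose that $\bar\tau$ is a triangle. Then the moduli of two ratios of terms of $s$ are coordinates on $\Int\tau$, in which $\shA$ is given by the triangle inequalities. This region is the closure of its interior, again contrary to admissibility. Since $\shA$ meets $\tau$, the face $\bar\tau$ is not a point either. So $\bar\tau=[m,m']$, the vector $\xi=m'-m$ is primitive by (H3), and
\[
\shA\cap\Int\tau=\{|c_{m'}\chi^\xi|=|c_m|\}.
\]
By \eqref{eq:monotone}, the line $v+r\xi$ crosses from $U_m$ to $U_{m'}$ at $r=0$.

By \eqref{eq:monodromy}, the kernel of $T_\nu-\id$ is as claimed and its image is $\ZZ\xi$. So the edge at $v$ has direction $\pm\xi$. The function $\ell_{F_1}-\ell_{F_2}$ is affine in every chart near $v$ and its differential kills $\xi$, so it vanishes along the edge near $v$. Its zero set in $\partial\Delta$ near $v$ is $\tau$. Thus the edge runs along the line $v+r\xi$, and we exchange $m$ and $m'$ if necessary.
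\end{proof}

\subsection{The Lagrangian lift}\label{ss:lift}
Let $f:Y\to B$ be a Lagrangian torus fibration over an open set $B\subset\partial\Delta\setminus\shA$ that induces the given affine structure. The torus $T_x^*B/2\pi\Lambda_x^*$ acts simply transitively on the fiber over $x$. For a segment $e\subset B$ of direction $\xi_e$, let $T_e$ be the two-dimensional subtorus annihilating $\xi_e$.

A \emph{lift of $e$} is a smooth choice of one $T_e$-orbit over each point of $e$, that is, a section of the circle bundle $f^{-1}(e)/T_e\to e$. In suitable action-angle coordinates it is $\{p_2=p_3=0,\ q_1=g(p_1)\}$, so it is Lagrangian. Since $e$ is an interval, lifts given near its two endpoints extend to a lift of $e$.

The piece over a trivalent vertex comes from the hyperk\"ahler rotation of a line, as in \cite{Mik19}, \cite[Section 5.2]{MR} and \cite[Appendix H]{Evans}. See \cite{Matessi} for another construction.

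\begin{lemma}\label{l:pants}
There is a properly embedded Lagrangian pair of pants $P\subset\RR^2\times T^2$ that, outside the preimage of an arbitrarily small disk around $0\in\RR^2$, consists of lifts of the three rays spanned by $-e_1$, $-e_2$ and $e_1+e_2$. The map $H_1(P,\ZZ)\to H_1(T^2,\ZZ)$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $\zeta_1=p_1-iq_2$ and $\zeta_2=p_2+iq_1$, so that $\omega=\im(d\zeta_1\wedge d\zeta_2)$. The complex curve $\{1+e^{\zeta_1}+e^{\zeta_2}=0\}$ is a Lagrangian pair of pants with the stated homology. Its end $p_1\to-\infty$ is $\zeta_2=i\pi+\log(1+e^{\zeta_1})$, that is,
\[
q_1=\pi+\frac{\partial g}{\partial p_1},\qquad p_2=-\frac{\partial g}{\partial q_2},\qquad\text{where } g=\im\sum_{k\ge1}\frac{(-1)^{k-1}e^{k\zeta_1}}{k^2}.
\]
These two equations define a Lagrangian for every function $g(p_1,q_2)$. Cutting $g$ off for $p_1\ll0$ turns the end into $\{p_2=0,\ q_1=\pi\}$, a lift of the first ray. The symplectomorphism $(\zeta_1,\zeta_2)\mapsto(\zeta_2-\zeta_1,-\zeta_1)$ preserves the curve and permutes its ends and the rays cyclically, so the other two ends are treated in the same way. Finally, rescale $p$ by a small positive factor.
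\end{proof}

At a trivalent vertex $v$, choose action-angle coordinates centered at $v$ in which the edges leave in the directions $-e_1$, $-e_2$ and $e_1+e_2$. Let $L_v$ be the part of $P\times\{p_3=0\}$ over a small ball. It is a pair of pants times a circle, and near its boundary it consists of lifts of the three edges.

\begin{definition}[{\cite[Section 2.6]{MR}}]\label{d:lift}
Join the pieces $L_v$ by lifts of the edges, stopping short of the ends. At each end $v$, attach a solid torus $L_v$ whose meridian is the circle in $T_e$ that annihilates $\ker(T_\nu-\id)$. The resulting closed $3$-manifold is a \emph{Lagrangian lift} of $\gamma$.
\end{definition}

A lift of an edge identifies its two boundary tori $T_e$-equivariantly, and any two such identifications are isotopic. So the diffeomorphism type depends neither on the lifts of the edges nor on $Y$, which in \cite{MR} is $T^*B/2\pi\Lambda^*$.

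\subsection{Weight and multiplicity}
For a closed $3$-manifold $L$, let $w(L)$ be the order of the torsion subgroup of $H_1(L,\ZZ)$. The multiplicity is defined only when $\Lambda$ is trivial along $\gamma\setminus\shA$. Let $\Lambda_\gamma\cong\ZZ^3$ be its fiber. Put $A_v=\Lambda_\gamma$ at a trivalent vertex and $A_v=\ker(T_\nu-\id)$ at an end. Orient the edges and consider
\[
\Phi:\bigoplus_vA_v\longrightarrow\bigoplus_e\Lambda_\gamma/\ZZ\xi_e,\qquad(\eta_v)_v\longmapsto(\eta_{\partial^+e}-\eta_{\partial^-e})_e .
\]
Then $\mult(\gamma)$ is the order of the torsion subgroup of $\coker\Phi$. The map of \cite{MandelRuddat} used in \cite[Section 2.7]{MR} is obtained by dividing out the summands $A_v$ of the ends, which does not change the cokernel.

\begin{proposition}[{\cite[Section 2.7]{MR}, cf.\ \cite{Mik19}}]\label{p:weight}
If $\mult(\gamma)$ is defined, then a Lagrangian lift $L$ of $\gamma$ has $w(L)=\mult(\gamma)$.
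\end{proposition}

\begin{proof}
Cut $L$ along one torus over each edge. The Mayer-Vietoris sequence with integer coefficients contains
\[
\bigoplus_vH^1(L_v)\longrightarrow\bigoplus_eH^1(T_e)\longrightarrow H^2(L)\longrightarrow\bigoplus_vH^2(L_v).
\]
Here $H^1(T_e)=\Lambda_\gamma/\ZZ\xi_e$. At a trivalent vertex, $H^1(L_v)=\Lambda_\gamma$ by Lemma~\ref{l:pants}. At an end, $H^1(L_v)$ consists of the classes in $H^1(T_e)$ that vanish on the meridian, so it is $A_v/\ZZ\xi_e$. Hence the first map has cokernel $\coker\Phi$. The last group is free, so $\coker\Phi$ and $H^2(L)$ have the same torsion. By the universal coefficient theorem this is also the torsion of $H_1(L)$.
\end{proof}

\section{Geometric setup: truncating the pencil}\label{s:setup}

\begin{definition}\label{d:truncation}
An exponent $m$ is \emph{essential} at $x\in\Delta^{[2]}$ if $x\in U_m$, or if $x\in\shA$ and $s_m\ne0$ over $x$. A \emph{truncation} of $s$ over an open set $N\subset\Delta$ is a section
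\[
s'=\sum_m\lambda_m(p)\,c_ms_m
\]
over $\pi^{-1}(N)$, with smooth $\lambda_m:N\to[0,1]$, such that $\lambda_m=1$ near every point of $N\cap\Delta^{[2]}$ at which $m$ is essential.
\end{definition}

\begin{proposition}[Truncation is an isotopy]\label{p:truncation}
Let $s'$ be a truncation over $N$, and let $N'$ be open with $\overline{N'}\subset N$. For all sufficiently small $t\ne0$,
\[
M'_t:=\{s_0=ts'\}\cap\pi^{-1}(N')
\]
is a smooth symplectic submanifold that embeds symplectically into $M_t\cap\pi^{-1}(N)$.
\end{proposition}

\begin{proof}
Choose a smooth $\beta:\Delta\to[0,1]$ that is supported in $N$ and equals $1$ on $N'$. For $u\in[0,1]$ put
\[
s^u=s+u\beta(s'-s),\qquad M^u_t=\{s_0=ts^u\}.
\]
Each $s^u$ is a truncation over all of $\Delta$, with weights $\lambda^u_m=1-u\beta(1-\lambda_m)$. Let $y$ be a point over $\Delta^{[2]}$, and let $O$ be the complex torus orbit through $y$. We need two facts.
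\begin{enumerate}[label=(\alph*)]
\item \emph{If $y\notin\Disc$, then $s^u(y)\ne0$.} Indeed, if $\pi(y)\in U_m$, the $m$th term is unchanged and still dominates. Otherwise $\pi(y)\in\shA$ by Lemma~\ref{l:dominant}, and then $s^u(y)=s(y)$. In particular, $M^u_t$ avoids the orbifold points.
\item \emph{If $y\in\Disc$, then $\bar\partial s^u(y)=0$ and $d(s^u|_O)(y)\ne0$.} Indeed, for each $m$, either $\lambda^u_m=1$ near $y$ or $s_m$ vanishes on $O$. So $\bar\partial s^u=\sum c_ms_m\,\bar\partial\lambda_m^u$ vanishes at $y$, and $s^u=s$ on $O$ near $y$. Divided by one of its terms, $s|_O$ is $1$ plus a non-zero combination of characters with linearly independent exponents. Such a function has no critical point.
\end{enumerate}

\emph{Step one: the $M^u_t$ are symplectic.} A real linear map $\alpha:\CC^n\to\CC$ with $|\alpha^{0,1}|<|\alpha^{1,0}|$ is onto and has symplectic kernel \cite[Proposition 3]{Donaldson}. So it suffices to show that $G=s_0-ts^u$ satisfies $|\bar\partial G|<|\partial G|$ along $M_t^u$, for all $u$ and all small $t\ne0$.

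Suppose this fails at points $y_i\in M^{u_i}_{t_i}$ with $0\ne t_i\to0$. We may assume that $u_i\to u$ and $y_i\to y\in M_0$. Choose holomorphic coordinates $w_1,\dots,w_4$ centered at $y$ and a holomorphic trivialization in which $s_0=w_1\cdots w_k$. At an orbifold point we do this in the uniformizing chart. At $y_i$ we have
\[
\bar\partial G=-t_i\,\bar\partial s^{u_i}=O(|t_i|),\qquad \partial G=ds_0+O(|t_i|).
\]
In each of the following cases $|\bar\partial G|/|\partial G|\to0$, which is a contradiction.
\begin{itemize}
\item If $k=1$, then $|\partial G|$ is bounded away from zero.
\item If $k\ge2$ and $y\notin\Disc$, then (a) gives $|s_0(y_i)|\ge c|t_i|$ for some $c>0$. Hence $|\partial s_0/\partial w_1|=|s_0/w_1|\ge c|t_i|/|w_1(y_i)|$, and $w_1(y_i)\to0$.
\item If $y\in\Disc$, then (b) gives $\bar\partial G=o(|t_i|)$. It also gives $j>k$ such that $\partial s^u/\partial w_j\ne0$ at $y$. Since $s_0$ does not involve $w_j$, we get $|\partial G|\ge c|t_i|$ for some $c>0$.
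\end{itemize}

\emph{Step two: parallel transport.} Fix a small $t\neq0$. By step one, the compact manifold $\{(u,y)\mid y\in M^u_t\}$ submerses onto $[0,1]$, and the pull-back of $\omega$ to it is closed and non-degenerate on the fibers. Let $X$ be the vector field in the kernel of this form with $du(X)=1$. Its flow preserves the form and gives a symplectomorphism $M^1_t\to M^0_t=M_t$.

Outside $\pi^{-1}(\supp\beta)$ the family is constant and $X=\partial_u$. So the flow fixes all points there, and no other trajectory can reach them. It therefore carries the open subset $M'_t\subset M^1_t$ into $M_t\cap\pi^{-1}(N)$.
\end{proof}

\section{Away from the discriminant}\label{s:away}

From now on $\gamma$ and $\epsilon$ are as in Theorem~\ref{t:main}.

\subsection{A truncation adapted to the curve}\label{ss:model}
None of the choices in this subsection depends on $t$. By Lemma~\ref{l:end}, there is $r_0>0$ such that the segments
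\[
\gamma_v=\{v+r\xi_v\mid -r_0\le r\le0\}\subset\gamma\cap\Int\tau_v,
\]
one for each end $v$, are disjoint and contain no trivalent vertex. Let $K_m$ be the union of $\gamma\cap U_m$ and the ends $v$ with $m_v=m$. By Lemmas~\ref{l:dominant} and~\ref{l:end}, the $K_m$ partition the compact set $\gamma\cap\Delta^{[2]}$ into relatively open subsets. So they are compact. Moreover, $s_m$ has no zero over $K_m$.

Choose open sets $B_m\supset K_m$ in $\partial\Delta$ with disjoint closures, such that $\langle m,n_F\rangle=-1$ for every facet $F$ meeting $\overline{B_m}$. For these facets $\ell_F(x-hm)=\ell_F(x)+h$. Hence, for small $h_0>0$, the sets
\[
N_m=\{x-hm\mid x\in B_m,\ 0\le h<h_0\}\cong B_m\times[0,h_0)
\]
are disjoint and open in $\Delta$, with $N_m\cap\partial\Delta=B_m$. We regard $B_m$ as an open subset of $\RR^4/\RR m$. We regard functions on $B_m$ as functions on $N_m$ that do not depend on $h$.

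Choose smooth compactly supported functions
\[
\rho_m:B_m\to[0,1],\qquad\sigma_v:B_{m_v}\to[0,1],
\]
with $\rho_m=1$ near $K_m$ and $\sigma_v=1$ near $v$. Take the supports of the $\sigma_v$ so small that they are disjoint, that $\rho_{m_v}=1$ on $\supp\sigma_v$, and that $\supp\sigma_v$ meets $\gamma$ only in the part $r>-r_0$ of $\gamma_v$. Extended by zero, all these functions are smooth on a neighborhood of $\partial\Delta$ in $\Delta$. Set
\begin{equation}\label{eq:model}
s'=\sum_m\rho_m\,c_ms_m+\sum_v\sigma_v\,c_{m'_v}s_{m'_v}.
\end{equation}

Let $N\subset W_\epsilon(\gamma)$ be an open neighborhood of $\gamma$ on which these functions are smooth. Take it so small that every $x\in N\cap\Delta^{[2]}$ satisfies one of the following conditions, as every point of $\gamma\cap\Delta^{[2]}$ does:
\begin{equation}\label{eq:cases}
\begin{aligned}
&x\in U_m\text{ and }\rho_m=1\text{ near }x,&&\text{for some }m;\\
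&x\in\Int\tau_v\text{ and }\rho_{m_v}=\sigma_v=1\text{ near }x,&&\text{for some end }v.
\end{aligned}
\end{equation}
The weight of each $c_ks_k$ in \eqref{eq:model} is a sum of functions with disjoint supports, so it lies in $[0,1]$. By \eqref{eq:cases}, it equals $1$ near every point of $N\cap\Delta^{[2]}$ at which $k$ is essential. Thus $s'$ is a truncation over $N$. Fix an open neighborhood $N'$ of $\gamma$ with $\overline{N'}\subset N$, and let $M'_t$ be as in Proposition~\ref{p:truncation}.

For $x\in B_m$ put $I_x=\{x-hm\mid0\le h<h_1\}$, and for all other $x\in\partial\Delta$ put $I_x=\{x\}$. These sets are pairwise disjoint. Choose $0<h_1<h_0$ and an open neighborhood $B'$ of $\gamma$ in $\partial\Delta$ so small that $I_x\subset N'$ for all $x\in B'$.

\subsection{The torus fibration}
Define a map $f$ from a subset of $M'_t$ to $B'$ by
\[
f^{-1}(x)=M'_t\cap\pi^{-1}(I_x),
\]
and put $B=B'\setminus\bigcup_v\supp\sigma_v$.

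\begin{proposition}\label{p:fibration}
For small $t\ne0$, the set $f^{-1}(B)$ is open in $M'_t$, and $f:f^{-1}(B)\to B$ is a Lagrangian torus fibration that induces the given affine structure.
\end{proposition}

\begin{proof}
By \eqref{eq:cases}, the part of $B$ outside the supports of the $\rho_m$ lies in the interiors of facets. There $s'=0$, so $M'_t$ is the toric boundary and $f=\pi$ is its standard fibration.

The rest of $B$ is covered by the sets $B\cap B_m$. By \eqref{eq:cases} we have $B\cap B_m\cap\Delta^{[2]}\subset U_m$, so projection along $m$ is an affine chart on $B\cap B_m$. The $I_x$ with $x\in B\cap B_m$ fill an open subset of $N_m$. Over it, dividing $s_0=ts'$ by $s_m$ gives
\[
\chi^{-m}=t\,c_m\rho_m(x).
\]
This equation is invariant under the $3$-torus $T_m=\{\langle m,q\rangle=0\}$, whose moment map is $\pi$ modulo $\RR m$, that is, $f$.

By \eqref{eq:chi} and \eqref{eq:monotone}, $|\chi^{-m}|$ increases strictly along $I_x$, from $0$ to a value that has a positive lower bound independent of $x$. So for small $t$ there is exactly one point of $I_x$ at which $|\chi^{-m}|=|tc_m|\rho_m(x)$. If $\rho_m(x)>0$, this point lies in $\Int\Delta$ and the equation fixes $\langle m,q\rangle$. If $\rho_m(x)=0$, the point is $x$, which lies in the interior of a facet $F$ with $\langle m,n_F\rangle=-1$, and $f^{-1}(x)=\pi^{-1}(x)$. In both cases $f^{-1}(x)$ is a single free $T_m$-orbit.

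Thus, over $B\cap B_m$, the map $f$ is the moment map of a free Hamiltonian $3$-torus action on a symplectic $6$-manifold, and its fibers are the orbits. Such a map is a Lagrangian torus fibration, and its components are action coordinates.
\end{proof}

\section{Near the discriminant}\label{s:near}

\subsection{The Lagrangian solid torus}
Fix an end $v$. We drop the index $v$ from $\tau$, $m$, $m'$, $\xi$ and $\sigma$.

\begin{proposition}\label{p:cap}
For small $t\ne0$ there is an embedded Lagrangian solid torus $L_v\subset M'_t$, contained in $f^{-1}(\gamma_v)$, which near its boundary is a lift of the edge near $v-r_0\xi$. Its meridian is the circle in $T_e$ that annihilates $\ker(T_\nu-\id)$.
\end{proposition}

\begin{proof}
Write $\tau=F_1\cap F_2$, with normals $n_1,n_2$. By (H1), there is $e_1\in\ZZ^4$ with $\langle e_1,n_1\rangle=1$ and $\langle e_1,n_2\rangle=0$. Put $e_2=-m-e_1$ and $e_3=\xi$, and complete $e_3$ by $e_4$ to a basis of the tangent lattice of $\tau$. Then $e_1,\dots,e_4$ is a basis of $\ZZ^4$ whose dual basis begins with $n_1,n_2$.

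Write $p=v+\sum p_je_j$ and $q_j=\langle e_j,q\rangle$. For $j=1,2$ we have $p_j=\ell_{F_j}$, and we put $z_j=\sqrt{2p_j}\,e^{iq_j}$. Then $(z_1,z_2,p_3,q_3,p_4,q_4)$ are Darboux coordinates near $\pi^{-1}(\Int\tau)$. By \eqref{eq:chi},
\[
\chi^{-m}=a(p)\,z_1z_2,\qquad\chi^\xi=b(p)\,e^{iq_3},
\]
where $a$ and $b$ are smooth and positive near $\Int\tau$. Over the $I_x$ with $x\in\gamma_v$, the equation of $M'_t$ is therefore
\begin{equation}\label{eq:end}
a\,z_1z_2=t\,\bigl(c_m+\sigma\,c_{m'}\,b\,e^{iq_3}\bigr).
\end{equation}

Consider the following Lagrangian submanifold of this chart of $\PP_\Delta$:
\[
\widetilde L=\bigl\{z_2=e^{i\arg(tc_m)}\,\bar z_1,\quad q_3=\arg(-c_m/c_{m'}),\quad p_4=0\bigr\}.
\]
It has coordinates $z=z_1$, $r=p_3$ and $q_4$. With $h=|z|^2/2$, the moment map on $\widetilde L$ is $p=v+r\xi-hm$. So $a$ and $b$ become smooth functions of $(r,h)$, and $\sigma$ becomes a function of $r$. The two phases are chosen so that \eqref{eq:end} restricts on $\widetilde L$ to the single real equation
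\[
\Theta(r,h):=2h\,a(r,h)-|t|\,\bigl(|c_m|-\sigma(r)\,|c_{m'}|\,b(r,h)\bigr)=0.
\]

Choose $0<h_2<h_1$ such that $\partial_h(ha)>0$ on $[-r_0,0]\times[0,h_2]$. For small $t$, we have $\partial_h\Theta>0$ on this rectangle and $\Theta(r,h_2)>0$. By Lemma~\ref{l:end}, $|c_{m'}|\,b(r,0)\le|c_m|$, with equality only at $r=0$. Since $\sigma=1$ near $r=0$, this and \eqref{eq:monotone} give
\[
\Theta(r,0)<0\ \text{ for }r<0,\qquad\Theta(0,0)=0,\qquad\partial_r\Theta(0,0)>0 .
\]
By the implicit function theorem, the zero set of $\Theta$ in the rectangle is the graph of a smooth function $h=h_t(r)$. It satisfies $h_t(r)>0$ for $r<0$, $h_t(0)=0$ and $h_t'(0)<0$. Hence the surface of revolution
\[
D=\{(z,r)\in\CC\times[-r_0,0]\mid|z|^2=2h_t(r)\}
\]
is a smoothly embedded disk. Indeed, near its tip it is the graph $r=h_t^{-1}(|z|^2/2)$.

Let $L_v=D\times S^1\subset\widetilde L$, where $S^1$ is the $q_4$-circle. This solid torus lies in $M'_t$ and in $f^{-1}(\gamma_v)$. It is isotropic because it lies in $\widetilde L$, so it is Lagrangian in $M'_t$.

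The torus $T_e\subset T_m$ is $\{q_1+q_2=q_3=0\}$, and it acts on $\widetilde L$ by rotating $z$ and $q_4$. So $L_v$ contains exactly one $T_e$-orbit over each point of $\gamma_v$. Near $r=-r_0$ the segment lies in $B$, so there $L_v$ is a lift of the edge. The meridian is the circle rotating $z$. It is generated by $n_1-n_2$, which annihilates the tangent lattice of $\tau$. That lattice is $\ker(T_\nu-\id)$ by Lemma~\ref{l:end}.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{t:main}}\label{ss:conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $s'$, $N$ and $N'$ from Section~\ref{ss:model}. Choose $\delta$ such that Propositions~\ref{p:truncation}, \ref{p:fibration} and~\ref{p:cap} apply for $0<|t|<\delta$.

Over each segment $\gamma_v$, take the solid torus of Proposition~\ref{p:cap}. Around the trivalent vertices choose small disjoint balls in $B$ that miss the $\gamma_v$ and meet $\gamma$ only in the three adjacent legs. Over these balls take the pieces $L_v$ of Section~\ref{ss:lift}, using the fibration of Proposition~\ref{p:fibration}. What remains of $\gamma$ is a union of segments in $B$, with lifts already given near their endpoints. Extend these lifts over the segments.

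Each piece is embedded, and the images of the pieces under $f$ meet only where the pieces are joined. So their union is a closed embedded Lagrangian $L'\subset M'_t$. By Definition~\ref{d:lift}, it is a Lagrangian lift of $\gamma$.

Let $L\subset M_t$ be the image of $L'$ under the embedding of Proposition~\ref{p:truncation}. Then $L$ is a closed embedded Lagrangian diffeomorphic to $L'$, and $\pi(L)\subset N\subset W_\epsilon(\gamma)$. The equality $w(L)=\mult(\gamma)$ is Proposition~\ref{p:weight}.
\end{proof}

\end{document}
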